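# Mixed identities and selflessness for lattices in two-dimensional affine buildings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Bars, Leibtag and Vigdorovich proved that type-preserving cocompact lattices on $\tilde A_2$-buildings, and those acting freely on $\tilde C_2$-buildings, are mixed-identity-free and have selfless reduced $C^*$-algebras. We give a short proof whose geometric part uses only textbook facts about buildings and CAT(0) spaces. The same proof covers free actions in type $\tilde G_2$, which they left open.

## 1. Introduction

Throughout, $X$ is a thick, locally finite affine building of type $\tilde A_2$, $\tilde C_2$ or $\tilde G_2$, possibly exotic. We put $n=3,4,6$ respectively. Automorphisms are assumed to be type-preserving, although it is enough that they preserve the two types of vertices at infinity. A *cocompact lattice* is a group of automorphisms acting properly and cocompactly.

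A group $\Gamma$ is *mixed-identity-free* (MIF) if for every nontrivial $\omega\in\Gamma*\langle x\rangle$ there is $\gamma\in\Gamma$ with $\omega(\gamma)\ne1$. Selflessness of $C^*_r(\Gamma)$ is meant in the sense of Robert [R], with respect to the canonical trace.

Following [LLV], an action of $\Gamma$ on a nonempty set $S$ is *transversely contractive* if, for every finite $F\subseteq\Gamma\setminus\{1\}$, there are $\gamma\in\Gamma$ and disjoint sets $U^+,U^-\subseteq S$ such that
$$
\gamma(S\setminus U^-)\subseteq U^+,\qquad f(U^+\cup U^-)\cap(U^+\cup U^-)=\varnothing\quad(f\in F).
$$
We take $S$ to be the set of chambers at infinity if $n=3$, and the set of vertices at infinity if $n=4$ or $6$.

**Theorem A.** *Let $\Gamma$ be a cocompact lattice on $X$. If $n\neq3$, assume that $\Gamma$ acts freely on $X$. Then the action of $\Gamma$ on $S$ is transversely contractive, $\Gamma$ is MIF, and $C_r^*(\Gamma)$ is selfless.*

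**Theorem B.** *Let $g\neq1$ be an automorphism of $X$. If $n\ne3$, assume that $g$ is hyperbolic. Then the chambers at infinity $C$ such that $gC$ is opposite $C$ form an open dense set.*

### Previous results

Mixed identities of linear groups were studied by Tomanov [T]. Vigdorovich [V] proved selflessness for nontrivial linear groups with trivial amenable radical. For lattices on exotic buildings, Ciobotaru and Le Bars [CL] proved $C^*$-simplicity.

For $n=3,4$, Theorem A is the main result of Le Bars, Leibtag and Vigdorovich [LLV, Theorems 1.1 and 1.2]. Theorem B for $n=3,4$ is their Theorem 1.5, where for $n=3$ the fixed chambers of $g$ are assumed to have empty interior. Theirs is the only earlier proof I know of. Bell [B] uses their theorem as an input to obtain selflessness of certain finite extensions.

### What is new

The proof is new, and so is the case $\tilde G_2$ of both theorems. Each of the three geometric steps of [LLV] is replaced by an elementary argument.

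| Step | In [LLV] | Here |
|---|---|---|
| Density of opposition | Separate arguments for planes and quadrangles, using Kramer's theory of compact polygons and the topological freeness theorem of [CL] | Perturbing a path in a graph of girth $2n$ (§3) |
| Group elements with prescribed ends | The limit set and proximality theorems of [CL], and Schottky subgroups obtained from the higher-rank Morse lemma [KLP] | Counting triangles modulo $\Gamma$ (§4) |
| Ping-pong sets | Schubert varieties and the boundary dynamics of loxodromic elements [CC] | Convexity of Busemann functions (§5) |

In particular, the proof of Theorem A does not need loxodromic elements to exist. Its only input beyond textbook material is Ozawa's general criterion for selflessness, which [LLV] also uses. Section 6 recovers the result of [LLV] for groups that need not be lattices.

I keep from [LLV] the strategy of passing through opposition, the choice of $S$, the choice $C^-=aC^+$ in §5, and the deduction of MIF and selflessness from transversal contractivity. No result of [LLV] or [CL] is assumed.

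## 2. Standard facts

General references are [AB, Chapter 11] and [BH, Part II]. We use the complete apartment system. The triangles of $X$ are called *alcoves*, and the word *chamber* is reserved for the building at infinity.

Let $d$ be the angular metric on $\partial X$, multiplied by $n/\pi$. Then $(\partial X,d)$ is a connected bipartite graph whose edges, the chambers, have length $1$. It has diameter $n$ and girth $2n$, and every vertex has degree at least $3$. Any two of its points lie in the boundary of an apartment.

A *path* in this graph always means an edge path without backtracking. By the girth condition:

- every segment of length at most $n$ in a path is a geodesic;
- points $u,v$ with $d(u,v)<n$ are joined by a unique geodesic $[u,v]$.

Let $V$ be the set of vertices of this graph, and $M$ the set of midpoints of chambers. We identify the set of chambers with $M$. Two chambers are *opposite* if their midpoints are at distance $n$. Equivalently, each vertex of one is at distance at least $n-1$ from each vertex of the other.

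All topological terms refer to the cone topology. We use three facts.

**(F1)** The space $\partial X$ is compact and metrizable, and $d$ is lower semicontinuous [BH, II.9.5]. The set $M$ and the two type classes in $V$ are closed. Indeed, a retraction onto an apartment, centred at an alcove containing the base point, is continuous and preserves the types of rays from that point. It follows that opposition is an open relation on $M$, and that a sequence of chambers converges exactly when its vertices of each type do.

**(F2)** If $g$ fixes $z\in\partial X$, its displacement function is convex and bounded on each ray to $z$, hence non-increasing. If moreover $g$ is hyperbolic, with an axis ending at $\alpha^\pm$, then
$$
d(\alpha^-,z)+d(z,\alpha^+)=n. \tag{1}
$$
Indeed, a ray from the axis to $z$ stays in $\operatorname{Min}(g)$, which splits as a product with the axis [BH, II.6.8]. So this ray lies in the axis or in a flat half-plane bounded by it.

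**(F3)** The Busemann function $b_\eta$ of $\eta\in\partial X$ is convex and $1$-Lipschitz, and $b_\eta(x)-b_\eta(y)$ is continuous in $(\eta,x,y)$ [BH, II.8]. If $b_\eta$ is bounded above on a ray to $\xi$, then $d(\eta,\xi)\le n/2$. To see this, replace the ray by an asymptotic ray in an apartment with $\eta$ and $\xi$ at infinity. There $b_\eta$ has slope $-\cos\angle(\eta,\xi)$ along the ray.

## 3. Opposition

For $U\subseteq V$, let $N(U)$ be the set of vertices adjacent to some vertex of $U$. The next lemma is well known. We include its proof for completeness.

**Lemma 1.**

(a) *If $U\subseteq V$ is open, then $N(U)$ is open.*

(b) *For $u\in V$, the set $N(u)$ has no isolated points.*

(c) *For $\alpha\in\partial X$, we have $d(v,\alpha)\ge n-1$ for all $v$ in an open dense subset of $V$.*

*Proof.* (a) Let $u$ be adjacent to $v\in U$, and let $u_k\to u$ in $V$. Choose a path $u,v,\dots,z$ of length $n-1$. By (F1) and parity, $d(u_k,z)=n-1$ for large $k$. Let $v_k$ be the neighbour of $u_k$ on $[u_k,z]$. Every accumulation point $v'$ of $(v_k)$ satisfies $d(u,v')\le1$ and $d(v',z)\le n-2$, so $v'=v$. Thus $v_k\to v$, and $u_k\in N(U)$ for large $k$.

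(b) Let $v\in N(u)$. Take an apartment $A$ with $u,v\in\partial A$, and a point $o\in A$. The ray $[o,v)$ crosses walls parallel to $[o,u)$ arbitrarily far from $o$. By thickness, for each such wall some apartment $A'$ meets $A$ exactly in the half-plane that is bounded by the wall and contains $o$. The isomorphism $A\to A'$ fixing this half-plane fixes $u$, so it sends $v$ to some $v'\in N(u)$. The rays $[o,v)$ and $[o,v')$ coincide exactly up to the wall. Hence $v'\neq v$, and $v'\to v$ as the wall recedes.

(c) If $\alpha$ is interior to a chamber, apply the vertex case to both endpoints. So assume $\alpha\in V$. The condition is open by (F1). If $d(v,\alpha)\le n-2$, prolong the path $[\alpha,v]$ by a vertex $u$. Then use (b) to prolong it by a vertex $v'\ne v$ as close to $v$ as we like. We get $d(v',\alpha)=d(v,\alpha)+2$. Repeating this proves density. ∎

**Lemma 2 (branching at $v_j$).** *Let $v_0,\dots,v_j$ be a path with $j\geq1$, and let $U\subseteq V$ be an open set containing $v_0$. There is a path $v_0',\dots,v_{j-1}',v_j$ with $v'_0\in U$ and with $v'_{j-1}$ outside any prescribed finite set.*

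*Proof.* Choose open sets $U_i\ni v_i$ with $U_0\subseteq U$ and $U_i\cap U_{i+2}=\varnothing$. By Lemma 1(a), we can shrink them successively so that $U_{i+1}\subseteq N(U_i)$. Choose $v'_{j-1}$ in $N(v_j)\cap U_{j-1}$, which is infinite by Lemma 1(b). Then choose $v'_i\in U_i$ adjacent to $v'_{i+1}$ for $i=j-2,\dots,0$. ∎

Step 1 of the next proof is a local form of the fixed-point results for domestic collineations in [TTV, PTV]. For $n=4$ it corresponds to [LLV, Lemma 4.2].

**Proof of Theorem B.** Openness follows from (F1). The main task is to show that the open set
$$
Y=\{v\in V: d(v,gv)\ge n-1\}
$$
is dense in $V$. Suppose that some nonempty open set misses $Y$. Let $U$ be the part of it on which the even integer $d(v,gv)$ is largest. By lower semicontinuity, $U$ is open. Write
$$
d(v,gv)=2m\le n-2\qquad(v\in U).
$$

*Step 1: for every $v\in U$, the midpoint of $[v,gv]$ is fixed by $g$.*

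Write $[v,gv]=v_0,\dots,v_{2m}$, and suppose that $gv_m\ne v_m$. Let $j$ be least such that $gv_j\ne v_{2m-j}$. Then $1\le j\le m$. Branch at $v_j$, with $v'_0\in U$ and $v'_{j-1}\notin\{v_{j-1},v_{j+1}\}$. Consider the sequence
$$
v'_0,\dots,v'_{j-1},\ v_j,\dots,v_{2m-j},\ v_{2m-j+1}=gv_{j-1},\ gv_j,\ gv'_{j-1},\dots,gv'_0 .
$$
It does not backtrack at $v_j$ or at $gv_j$, by the choice of $v'_{j-1}$. It does not backtrack at $gv_{j-1}$, by the choice of $j$. So it is a path, of length
$$
j+(2m-2j+1)+1+j=2m+2\le n.
$$
Hence $d(v'_0,gv'_0)=2m+2$, contradicting $v'_0\in U$.

*Step 2: a contradiction when $n=4$ or $6$.*

Let $\alpha^\pm$ be the ends of an axis of $g$. By Lemma 1(c), we can shrink $U$ so that $d(v,\alpha^\pm)\ge n-1$ on $U$. For $v\in U$, the midpoint $z$ of $[v,gv]$ is fixed, so (1) gives
$$
2n-2\le d(v,\alpha^-)+d(v,\alpha^+)\le 2m+d(z,\alpha^-)+d(z,\alpha^+)=2m+n\le 2n-2 .
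$$
Equality holds throughout. Thus $m=n/2-1$ and $d(v,\alpha^\pm)=n-1$, so the $\alpha^\pm$ are vertices. Also $z$ lies on both geodesics $[v,\alpha^\pm]$. In particular:

$(*)$ For every $v\in U$, the vertex of $[v,\alpha^+]$ at distance $m$ from $v$ is at distance $n/2$ from $\alpha^-$.

Fix $v\in U$ and now write $[v,\alpha^+]=v_0,\dots,v_{n-1}$. Branch at $v_{m+1}$, with $v'_0\in U$ and $v'_m\notin\{v_m,v_{m+2}\}$. Then
$$
[v'_0,\alpha^+]=v'_0,\dots,v'_m,v_{m+1},\dots,v_{n-1}.
$$
By $(*)$, both $v_m$ and $v'_m$ are at distance $n/2$ from $\alpha^-$. Their common neighbour $v_{m+1}$ is at distance $n/2-1$ from $\alpha^+$. Since $d(\alpha^-,\alpha^+)=n$, it is at distance $n/2+1$ from $\alpha^-$. We have found two geodesics of length $n/2+1<n$ from $\alpha^-$ to $v_{m+1}$, which is impossible.

*Step 3: a contradiction when $n=3$.*

Here $m=0$, so the set of fixed vertices has nonempty interior $I$ in $V$. By Lemma 1(b), every $u\in N(I)$ has two neighbours in $I$. It is their only common neighbour, so it is fixed. By Lemma 1(a), $N(I)\subseteq I$. The graph is connected, so $I=V$, and $g$ fixes all of $\partial X$.

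By (F2), the displacement of $g$ is constant on every geodesic line, hence on $X$. As $g\ne1$, it is hyperbolic, and (1) holds for every $z\in\partial X$. But Lemma 1(c) gives a vertex at distance at least $2$ from both $\alpha^-$ and $\alpha^+$, contradicting (1).

So $Y$ is dense in all cases.

*Step 4: from vertices to chambers.*

Let $O,O'\subseteq V$ be open neighbourhoods of the two vertices of a given chamber. The nonempty open set $O\cap N(O')$ meets $Y$. Hence the open set $O'\cap N(O\cap Y)$ is nonempty, and it also meets $Y$. This gives a chamber $uv$ with $u\in O\cap Y$ and $v\in O'\cap Y$.

If $n$ is even, parity gives $d(u,gu)=d(v,gv)=n$. So $uv$ is opposite its image.

If $n=3$, write $[u,gu]=u,z,gu$. By Lemma 1(b), we can move $v$ within $N(u)\cap O'$ so that $v\notin\{z,g^{-1}z\}$. Then $v,u,z,gu,gv$ is a path. The midpoints of its first and last edges are at distance $3$, so again $uv$ is opposite its image. ∎

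## 4. Lattice elements with prescribed ends

In this section $\Gamma$ is any cocompact lattice. After passing to a subgroup of finite index if necessary, it preserves the three types of edges of $X$. A *gallery of type* $s_1\cdots s_k$ is a sequence of alcoves $c_0,\dots,c_k$ such that $c_{i-1}$ and $c_i$ are distinct and share an edge of type $s_i$.

The next lemma is a finite substitute for recurrence of the geodesic flow, as used by Ballmann and Brin [BB].

**Lemma 3.** *Let $w$ be a word in the three edge types in which each type occurs. For any alcoves $c,c'$ there are $q\geq1$, $\gamma\in\Gamma$ and a gallery of type $w^q$ from $c$ to $\gamma c'$.*

*Proof.* For an edge $e$, let $P_e$ be the set of alcoves containing it, so that $3\le|P_e|<\infty$. For a $\Gamma$-invariant set $Z$ of alcoves, put
$$
\mu(Z)=\sum_{b\in\Gamma\backslash Z}\frac1{|\Gamma_b|}=\sum_{e}\frac{|Z\cap P_e|}{|\Gamma_e|}.
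$$
Here $e$ runs over orbit representatives of the edges of any one type $s$. The second equality is the orbit–stabilizer formula for the action of $\Gamma_e$ on $Z\cap P_e$.

Let $Zs$ be the set of ends of galleries of type $s$ that start in $Z$. It is again $\Gamma$-invariant. For an edge $e$ of type $s$:

- if $Z\cap P_e$ is empty, then so is $Zs\cap P_e$;
- if $|Z\cap P_e|=1$, then $|Zs\cap P_e|=|P_e|-1\ge2$;
- if $|Z\cap P_e|\ge2$, then $Zs\supseteq P_e$.

Therefore $\mu(Zs)>\mu(Z)$, unless $Z$ is a union of sets $P_e$ with $e$ of type $s$. In that case $Zs=Z$.

Start with $Z=\Gamma c$ and apply the letters of $www\cdots$ in turn. Since $\mu$ takes only finitely many values, the resulting sequence of sets is eventually constant. The final set is nonempty and closed under adjacency of all three types, so it contains every alcove. Hence, for large $q$, some gallery of type $w^q$ runs from a translate $\gamma^{-1}c$ to $c'$. Apply $\gamma$ to it. ∎

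**Proposition 4.** *Let $C^+,C^-$ be chambers and let $o\in X$. There are $\gamma_k\in\Gamma$ such that $\gamma_ko$ converges to an interior point of $C^+$, and $\gamma_k^{-1}o$ converges to an interior point of $C^-$.*

*Proof.* In the model apartment $\Sigma$, choose a translation $\tau$ in the affine Weyl group that is parallel to no wall. Let $T$ be its length. Choose a unit-speed axis $\ell$ of $\tau$ that misses all vertices and has $\ell(0)$ in the interior of an alcove.

Let $c_i$ be the alcove containing $\ell(iT)$. The alcoves crossed by $\ell$ from $c_i$ to $c_{i+1}$ form a gallery whose type $w$ does not depend on $i$. All three types occur in $w$, since otherwise all alcoves met by $\ell$ would share a vertex.

Every gallery of type $w^j$ in $X$ carries a copy of $\ell|_{[0,jT]}$, transferred alcove by alcove using the type-preserving identifications. Two adjacent alcoves lie in a common apartment, so this copy is a local geodesic. Since $X$ is CAT(0), it is a geodesic [BH, II.1.4].

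The Weyl group is transitive on the chambers of $\partial\Sigma$. So there are type-preserving isomorphisms $\phi^\pm$ from $\Sigma$ onto apartments such that $\xi^\pm=\phi^\pm\ell(\pm\infty)$ is an interior point of $C^\pm$. Put $x^\pm=\phi^\pm\ell(0)$.

For each $k$, Lemma 3 gives $\gamma_k\in\Gamma$ and a gallery of some type $w^q$ from $\phi^+c_k$ to $\gamma_k\phi^-c_{-k}$. Extend it backwards along $\phi^+\ell$ and forwards along $\gamma_k\phi^-\ell$. The result is a gallery of type $w^{q+2k}$ from $\phi^+c_0$ to $\gamma_k\phi^-c_0$.

By the previous observation, the geodesic $[x^+,\gamma_kx^-]$ begins with $\phi^+\ell([0,kT])$ and ends with $\gamma_k\phi^-\ell([-kT,0])$. Hence $\gamma_kx^-\to\xi^+$ and $\gamma_k^{-1}x^+\to\xi^-$. Replacing $x^\pm$ by $o$ does not change these limits. ∎

## 5. Proof of Theorem A

Recall that $S=M$ if $n=3$, and $S=V$ if $n$ is even. In both cases $S$ is compact, and
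$$
d(\eta,p)\in\tfrac{n-1}{2}+\mathbb Z\qquad(\eta\in S,\ p\in M). \tag{2}
$$
For $x,y\in X$, define the half-space
$$
H(x,y)=\{\eta\in S: b_\eta(x)\le b_\eta(y)\}.
$$
Clearly $gH(x,y)=H(gx,gy)$ and $H(x,y)\cup H(y,x)=S$. Fix $o\in X$. Then *every* automorphism $g$ satisfies
$$
g\bigl(S\setminus H(g^{-1}o,o)\bigr)\subseteq H(go,o). \tag{3}
$$
So contraction is automatic, and only disjointness needs proof. This use of half-spaces is in the spirit of Karlsson [K] and of the $\pi$-convergence of Papasoglu and Swenson [PS].

**Lemma 5.** *Suppose that sequences $x_k,x'_k$ in $X$ converge to interior points $\xi,\xi'$ of opposite chambers. For any $y,y'\in X$, the sets $H(x_k,y)$ and $H(x'_k,y')$ are disjoint for all large $k$.*

*Proof.* Otherwise, along a subsequence, they contain common points $\eta_k$ converging to some $\eta\in S$. By convexity, $b_{\eta_k}\le b_{\eta_k}(y)$ on $[y,x_k]$. In the limit, $b_\eta\le b_\eta(y)$ on $[y,\xi)$. So $d(\eta,\xi)\le n/2$ by (F3).

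Let $p,p'$ be the midpoints of the two chambers. Since $d(\xi,p)<1/2$, we have $d(\eta,p)<(n+1)/2$. By (2), $d(\eta,p)\le(n-1)/2$. The same holds for $p'$, so $d(p,p')\le n-1$. This contradicts opposition. ∎

Now let $\Gamma$ be as in Theorem A. It is countably infinite.

**Transversal contractivity.** Every element of $\Gamma$ is elliptic or hyperbolic [BH, II.6.10]. So if the action is free, every nontrivial element is hyperbolic. Thus Theorem B applies to all nontrivial elements of $\Gamma$. By Baire's theorem there is a chamber $C$ such that $gC$ and $hC$ are opposite for all distinct $g,h\in\Gamma$.

Given a finite set $F\subseteq\Gamma\setminus\{1\}$, choose $a\in\Gamma\setminus(\{1\}\cup F\cup F^{-1})$. Put $C^+=C$ and $C^-=aC$. Since $f\{1,a\}\cap\{1,a\}=\varnothing$ for $f\in F$,
$$
C^+\text{ is opposite }C^-,\quad\text{and}\quad fC^\sigma\text{ is opposite }C^{\sigma'}\quad\text{for all } f\in F,\ \sigma,\sigma'\in\{+,-\}. \tag{4}
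$$
Take $\gamma_k$ from Proposition 4, and set $U_k^\pm=H(\gamma_k^{\pm1}o,o)$. By (3), $\gamma_k(S\setminus U_k^-)\subseteq U_k^+$.

We have $fU_k^\pm=H(f\gamma_k^{\pm1}o,fo)$. So (4) and Lemma 5 show that, for large $k$, the finitely many intersections $U_k^+\cap U_k^-$ and $fU_k^\sigma\cap U_k^{\sigma'}$ are all empty. The action is therefore transversely contractive.

The remaining two deductions follow [LLV, §6]. Note that $\gamma(S\setminus U^-)\subseteq U^+$ implies $\gamma^{-1}(S\setminus U^+)\subseteq U^-$.

**MIF.** Let $1\neq\omega\in\Gamma*\langle x\rangle$. After conjugating by a large power of $x$, we may write
$$
\omega=x^{m_0}f_1x^{m_1}\cdots f_rx^{m_r},\qquad r\ge0,\quad m_i\ne0,\quad f_i\in\Gamma\setminus\{1\}.
$$
Choose $\gamma,U^\pm$ for a nonempty finite set $F\subseteq\Gamma\setminus\{1\}$ containing the $f_i$. Put $U=U^+\cup U^-$. Since $U$ is disjoint from one of its translates, $U\neq S$.

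Every nonzero power of $\gamma$ maps $S\setminus U$ into $U$, and every $f_i$ maps $U$ into $S\setminus U$. So $\omega(\gamma)$ maps $S\setminus U$ into $U$, and $\omega(\gamma)\ne1$.

**Selflessness.** We use the following criterion.

> **Theorem** (Ozawa [O, Theorem 14]). Let $\Gamma$ be a countably infinite group. Suppose that for every finite $E\subseteq\Gamma$, every $\varepsilon>0$ and all large $r$, there are $t_i\in\Gamma$ and $A_i\subseteq B_i\subseteq\Gamma$, for $1\le i\le r$, such that:
>
> 1. the sets $eA_i$ and $et_i^{-1}(\Gamma\setminus B_i)$, for $e\in E$ and $1\le i\le r$, are pairwise disjoint;
> 2. each element of $\Gamma$ lies in $B_i\cup t_i^{-1}(\Gamma\setminus A_i)$ for at most $\varepsilon\sqrt r$ indices $i$.
>
> Then $C_r^*(\Gamma)$ is selfless.

We may assume that $1\in E$. Let $r\ge\varepsilon^{-2}$. As $\Gamma$ is infinite, there are $h_1,\dots,h_r$ such that the sets $Eh_i$ are pairwise disjoint. Let $K$ be their union, and choose $\gamma,U^\pm$ for $F=K^{-1}K\setminus\{1\}$.

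Replace $U^\pm$ by their preimages under an orbit map $\Gamma\to S$. This preserves contraction and disjointness. The sets $eh_iU^\pm$ are then pairwise disjoint. Put
$$
t_i=h_i\gamma h_i^{-1},\qquad A_i=B_i=h_iU^+.
$$
Then $t_i^{-1}(\Gamma\setminus A_i)\subseteq h_iU^-$. So condition 1 holds, and in condition 2 there is at most one index. This completes the proof of Theorem A. ∎

## 6. Groups that need not be lattices

The paper [LLV] also treats a wider class of groups. That result follows quickly from (3) and Lemma 5. We recall the definitions.

A hyperbolic automorphism is *loxodromic* if the ends of its axis are interior to chambers, called its attracting and repelling chambers. The *limit set* $\Lambda$ of a group $\Gamma$ is the closure of the set of attracting chambers of its loxodromic elements.

The group is *of general type* if it contains a loxodromic element, and every nonempty closed invariant set of chambers contains a chamber opposite any finitely many given ones. It is *strongly non-domestic* if, for every finite $L\subseteq\Gamma\setminus\{1\}$, some $C\in\Lambda$ is opposite $lC$ for all $l\in L$.

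**Proposition 6** ([LLV, Theorem 5.4]). *If a group $\Gamma$ of automorphisms of $X$ is of general type and strongly non-domestic, then its action on $S$ is transversely contractive.*

*Proof.* Given $F$, choose $a$ as in §5. For $C^+=C$ and $C^-=aC$, condition (4) says that $C$ is opposite $lC$ for finitely many $l\ne1$. This condition is open and holds at some point of $\Lambda$. So it holds for the attracting chamber $C$ of some loxodromic $g\in\Gamma$.

Let $D$ be the repelling chamber of $g$. The closure of $\Gamma D$ contains a chamber opposite $D$. By openness, $hD$ is opposite $D$ for some $h\in\Gamma$. Put
$$
U^+=H(g^ko,o),\qquad U^-=aU^+,\qquad Q=H(g^{-k}o,o).
$$
For large $k$, Lemma 5 gives the required disjointness conditions on $U^\pm$, and also $hQ\cap Q=\varnothing$. By (3),
$$
S\setminus U^-\xrightarrow{\ g^{-k}a^{-1}\ }Q\xrightarrow{\ h\ }S\setminus Q\xrightarrow{\ g^k\ }U^+ .
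$$
So $\gamma=g^khg^{-k}a^{-1}$ works. ∎

In particular, let $\Gamma$ act properly, be of general type and have full limit set. If $n\ne3$, assume that its nontrivial elements are hyperbolic. By Theorem B, $\Gamma$ is strongly non-domestic. By Proposition 6 and the last two deductions of §5, it is MIF and $C_r^*(\Gamma)$ is selfless.
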